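# Short proofs of the tight bounds for online balanced partitioning in the generalized learning model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Räcke, Schmid and Zabrodin determined the deterministic competitive ratio of online balanced partitioning in the generalized learning model. With $\ell$ servers of capacity $k$, it is $\Theta(\sqrt k)$ for augmentation $2+\epsilon$, and $\Theta(\max\{\sqrt{k\ell\log k},\ell\log k\})$ for augmentation $1+\epsilon$ with $\epsilon$ small. We give short, self-contained proofs of both upper bounds and both lower bounds. They use no time-expanded graph, no linear or integer programming, and no earlier algorithm as a black box.

## 1. Introduction

### The model

There are $\ell\ge2$ servers and $k\ell$ processes, where $k\ge2$. Each server initially holds $k$ processes and is called their *home*. Requests $\{u,v\}$ arrive online. On each request an algorithm may move processes, at cost 1 per move. It then pays 1 if $u$ and $v$ are on different servers. The algorithm has *augmentation* $\alpha$ if, after the moves for each request, every server has *load* (number of processes) at most $\alpha k$.

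A *component* is a connected component of the graph of requests seen so far. A sequence is *legal* if its components can be placed on the servers, unsplit, with all loads at most $k$. Only legal sequences are allowed, so components have size at most $k$.

Let $\mathrm{OPT}$ be the optimal offline cost without augmentation. Let $\mathrm{OPT_S}\ge\mathrm{OPT}$ be the optimal cost when, in addition, all moves must precede the first request. Logarithms are binary.

**Theorem** (Räcke, Schmid and Zabrodin [1]). *Let $0<\epsilon\le1$ and $\rho=\max\{\sqrt{k\ell\log k},\ \ell\log k\}$. The following hold for deterministic online algorithms.*

- **(a)** *Some algorithm with augmentation $2+\epsilon$ always pays at most $O(\sqrt k/\epsilon)\cdot\mathrm{OPT}$.*
- **(b)** *Some algorithm with augmentation $1+\epsilon$ always pays at most $O_\epsilon(\rho)\cdot\mathrm{OPT}$.*
- **(c)** *Every algorithm, with any augmentation, has competitive ratio $\Omega(\sqrt k)$ against $\mathrm{OPT_S}$.*
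- **(d)** *If $k\ge10$, every algorithm with augmentation at most $11/10$ has competitive ratio $\Omega(\rho)$ against $\mathrm{OPT_S}$.*

As in [1], competitive ratios have no additive term.

### Previous work

Avin et al. [2] introduced online balanced partitioning. Henzinger, Neumann and Schmid [3] introduced its learning variant, in which the offline algorithm may not split components. For that variant, Henzinger, Neumann, Räcke and Schmid [4] proved the tight deterministic ratio $\Theta(\ell\log k)$ with augmentation $1+\epsilon$, and the upper bound $O(\log k)$ with augmentation $2+\epsilon$. The generalized model and the theorem above are from [1]. We know of no other proof of the theorem.

### What is new

The bounds are those of [1]. Our contribution is a simpler proof of each of them.

1. **Bounding OPT from below.** In [1], edge-disjoint paths in a time-expanded graph form a dual LP solution, whose invariants must be maintained as components merge. We use a three-case rule that ignores components, together with a short potential argument (Lemma 1).
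2. **Part (a).** The proof in [1] uses history-dependent clustering, four kinds of clustering cost, and a weighted-average charging scheme. Here one comparison, depending only on the current state, decides whether a group of processes stays on its own server. The analysis consists of counting merges and summing a geometric series (Section 3).
3. **Part (b).** The proof in [1] calls the ILP-based algorithm of [4] and imports its charging analysis. We prove the required bound directly (Lemma 3).
4. **Parts (c) and (d).** Both follow from one lemma about a cycle (Lemma 4). No padding processes or divisibility assumptions are needed.

Several ideas come from earlier work. From [1] we keep the idea of freeing two processes per conflict, and of keeping components whole once there have been enough conflicts. The rebalancing rule is essentially that of [5]. Rounding sizes and repacking only a few servers follows [4, 6, 7], and our zero-sum argument is an elementary form of the Graver-basis argument in [8]. The lower bounds use the cut-edge adversary of [1, 2] and the doubling construction of [1, 4].

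## 2. Two lemmas

### Teams

Both algorithms use the following bookkeeping, which depends only on the requests. Each process is either *loose* or a member of one *team*. A team has one *leader* and any number of *followers*. The *color* of the team, and of each of its members, is the leader's home. Initially every process leads its own team.

On a request $\{u,v\}$:

1. If exactly one of $u,v$ is loose, it joins the other's team as a follower.
2. If $u$ and $v$ are in teams of different colors, the request is a *conflict*. Both teams are dissolved, and all their members, including the leaders, become loose.
3. Otherwise nothing changes.

Afterwards, $u$ and $v$ are both loose or have the same color.

Call a process *free* if it is not a leader. Let $X$ be the total number of conflicts, and let $x(C)$ be the number of conflicts so far inside a component $C$. Every team lies within one component, and each conflict removes two leaders permanently. Hence

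$$C\text{ contains exactly }2x(C)\text{ free processes.}\tag{1}$$

**Lemma 1.** $X\le\mathrm{OPT}$.

*Proof.* Run an optimal offline algorithm alongside the bookkeeping. Call a team *displaced* if this algorithm currently keeps one of its members away from the leader's home. Initially no team is displaced.

An offline move creates at most one displaced team. A join makes a team displaced only if $u$ and $v$ are on different servers, in which case the offline algorithm pays for the request. At a conflict, either a displaced team is dissolved, or $u$ and $v$ are at two different homes and the offline algorithm pays. So the number of conflicts plus the number of displaced teams never exceeds the offline cost. ∎

### Rebalancing

Fix $0<\gamma\le\beta$. Suppose an algorithm handles each request by first making some *primary* moves. After these, it designates disjoint sets of processes, called *bundles*, such that:

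- each bundle lies on one server and has at most $\beta k$ processes;
- each server holds at most $(1+\beta)k$ processes that are in no bundle.

It then *rebalances*: while some server has load above $(1+\beta+\gamma)k$, it moves a nonempty bundle from that server to a server of load at most $k$. Such a bundle exists by the second condition. Such a destination exists because the average load is $k$.

**Lemma 2.** *Rebalancing terminates, and its total cost is at most $\beta/\gamma$ times the number of primary moves.*

*Proof.* Let $\Phi=\sum_s\max\{0,\ \mathrm{load}(s)-(1+\beta)k\}$, which is initially 0. A primary move raises $\Phi$ by at most 1. When a bundle of size $y$ is moved, the destination's term remains 0, and the source's term drops by at least $\min\{y,\gamma k\}\ge y\gamma/\beta$. ∎

## 3. Augmentation $2+\epsilon$: proof of (a)

### The algorithm

A component $C$ is *heavy* if $x(C)\ge\sqrt k$, and *light* otherwise. A *class* is the set of all processes of one color in one component. If a class has $g$ followers, its *threshold* is $g$ rounded up to a power of two, or 0 if $g=0$. Thus the threshold lies between $g$ and $2g$.

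> A class is **pinned** if its component is light and its number of leaders is at least its threshold. A pinned class of color $c$ is kept on server $c$. All other processes of a component form its **hub**, which is kept on the component's *hub server*.

Initially all hubs are empty and hub servers are arbitrary. On a request, update the teams and components. If two components merge, the union inherits the hub server of the one that had more conflicts, with ties broken arbitrarily. Move every process that is not where the rule requires; these are the primary moves. Then rebalance with $\beta=1$ and $\gamma=\epsilon$, using the hubs as bundles. Moving a hub changes its component's hub server.

Lemma 2 applies. Each hub has at most $k$ processes. The pinned classes on a server contain at most $k$ leaders, and no more followers than leaders, so they occupy at most $2k$ places. The augmentation is therefore $2+\epsilon$.

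The endpoints of a request end up in the same class or in the same hub, so the algorithm never pays for communication.

### Counting primary moves

We classify each request by the component that contains it after the update.

**Heavy components.** A heavy component arises from light ones at most $X/\sqrt k$ times, because each such event uses at least $\sqrt k$ conflicts that previously lay in no heavy component. Hence there are at most $X/\sqrt k$ merges of two heavy components, each costing at most $k$.

Any other request in a heavy component moves only processes that are entering a heavy component for the first time. There are at most $k\cdot X/\sqrt k$ such processes, since at most $X/\sqrt k$ components are heavy at the end. In total, heavy components account for at most $2\sqrt k\,X$ primary moves.

**Major requests in light components.** Call a request *major* if it is a conflict or merges two components that both have $x>0$. The number of components with $x>0$ increases only at a conflict, and then by at most one. Each such merge decreases it by one. So there are at most $2X$ major requests.

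In a light component $C$, at most $6x(C)$ processes are away from home. Indeed, by (1) there are $2x(C)$ free processes. A leader can be away only if its class is unpinned, and such a class has fewer than twice as many leaders as followers.

A process that moves is away from home before or after the move. Applying the bound to the old components and to the new one, we see that a major request whose resulting component is light costs at most $12\sqrt k$.

**Other requests in light components.** A component with $x=0$ consists of pinned leaders, so its requests cost nothing. Assign each remaining request to the latest major request inside its component. The requests assigned to one major request form a *phase*.

During a phase, only two things happen to the component: it absorbs components with $x=0$, and its loose processes join teams. It keeps its hub server at each merge, so every primary move is an entry into the hub or an exit from it. Processes that stay loose stay in the hub. Each class only gains leaders and followers, so its threshold never decreases.

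Fix a color. Consider the consecutive requests of the phase after which the class of this color has threshold $j$. If $j=0$, its members are pinned leaders and do not move. If $j\ge1$, we have the following bounds for these requests.

- At most $j$ followers of the class move.
- Fewer than $j$ of its leaders move. A leader that moves is in the hub just before or just after the move. At that time the growing set of leaders has fewer than $j$ elements.
- Each member moves at most twice, once into the hub and once out. Once the class is pinned with threshold $j$, it stays pinned as long as the threshold is $j$.

The members of the class therefore make at most $4j$ primary moves on these requests. If the class ends the phase with $g$ followers, summing over the powers of two $j\le2g$ gives at most $16g$ moves. By (1), the component has fewer than $2\sqrt k$ followers in all. So a phase costs at most $32\sqrt k$.

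**Total.** The number of primary moves is at most

$$2\sqrt k\,X+2X\,(12+32)\sqrt k=90\sqrt k\,X.$$

By Lemmas 1 and 2, the algorithm pays at most $90(1+1/\epsilon)\sqrt k\cdot\mathrm{OPT}$. ∎

## 4. Augmentation $1+\epsilon$: proof of (b)

**Lemma 3.** *Some deterministic online algorithm with augmentation $1+\epsilon$ keeps every component on one server and has total cost at most $2k\ell\log k+O_\epsilon(k\ell)$.*

*Proof.* Let $d=\lceil2/\epsilon\rceil\ge2$. A component $C$ is *big* if $|C|\ge k/d$, and *small* otherwise. Give small components weight 0, and give a big component the weight

$$w(C)=\lfloor d^2|C|/k\rfloor\in\{d,\dots,d^2\}.$$

A big component satisfies $|C|\le(1+1/d)\,w(C)\,k/d^2$. Call a server *good* if its components have total weight at most $d^2$. A good server holds at most $(1+1/d)k$ processes of big components. Initially all servers are good. By legality, the current components always have a placement in which all servers are good.

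*The algorithm.* When components $A$ and $B$ merge, with $|A|\ge|B|$, move $B$ to the server of $A$. If $w(A\cup B)=w(A)$, all servers remain good. Otherwise call the merge *critical*. Only the server of $A$ can now fail to be good, and its weight is at most $2d^2$. *Repair* the placement: make all servers good by redistributing the big components within a smallest possible set of servers.

These are the primary moves. After them, rebalance with $\beta=\gamma=1/d$, using the small components as bundles. This changes no server's weight and gives augmentation $1+2/d\le1+\epsilon$. By Lemma 2, it at most doubles the cost.

Whenever a process moves as part of $B$, its component at least doubles in size. These moves cost at most $k\ell\log k$ in total. It remains to show that repairs cost $O_\epsilon(k\ell)$.

*There are at most $d^2\ell$ critical merges.* The sum of $w(C)-1$ over all big components lies between 0 and $d^2\ell$. If $B$ is big, then $w(A\cup B)\ge w(A)+w(B)$, so the merge increases the sum. If $B$ is small, a critical merge increases the sum and any other merge leaves it unchanged.

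*A repair involves $O_\epsilon(1)$ servers.* Compare the present placement with one in which all servers are good. For each server $s$, define $v_s\in\mathbb Z^{d^2}$ as follows. Its $i$-th entry is the number of components of weight $i$ on $s$ now, minus that number in the good placement. Then $\sum_sv_s=0$, and each $v_s$ belongs to the finite set $T=\{-2d,\dots,2d\}^{d^2}$.

Partition the servers into inclusion-minimal nonempty sets whose vectors sum to zero. Let $S$ be the part containing the server of $A$. For each positive weight, the two placements put the same number of components of that weight on $S$. We can therefore make all servers good by redistributing within $S$.

The multiplicity vectors of the minimal nonempty zero-sum multisets over $T$ form an antichain in $\mathbb N^T$. Every such antichain is finite. (This is Dickson's lemma: from an infinite sequence, one can extract a nondecreasing subsequence one coordinate at a time.) Hence $|S|\le D$ for a constant $D$ depending only on $d$.

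Before a repair, each server holds at most $2(1+1/d)k\le3k$ processes of big components. So all repairs together cost at most $d^2\ell\cdot3kD$. ∎

**Proof of (b).** Put $W=k\ell\log k$ and $z=\lceil\min\{\sqrt W,\ \epsilon k/2\}\rceil$.

Before the $z$-th conflict, keep every team on its leader's home and all loose processes on server 1. This incurs no communication cost. Let $x\le z-1$ be the number of conflicts in this stage. Only the $2x$ processes that become free ever move, and $2x<\epsilon k$, so the augmentation is at most $1+\epsilon$. Each of them moves at most once at each conflict, and at most once more before the next conflict. By Lemma 1, the stage costs at most $4x^2\le4\sqrt W\cdot\mathrm{OPT}$.

If the $z$-th conflict arrives, simulate the algorithm of Lemma 3 on all requests so far, including this one. Move to its placement, at cost at most $k\ell$, and follow it from then on. This stage costs $O_\epsilon(W)$, and it occurs only if $\mathrm{OPT}\ge z$. The competitive ratio is therefore

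$$4\sqrt W+O_\epsilon(W/z)=O_\epsilon\big(\max\{\sqrt W,\ W/k\}\big)=O_\epsilon(\rho).\qquad∎$$

## 5. The lower bounds

Fix a deterministic online algorithm and integers $1\le a\le k/2$ and $W\ge1$. The adversary maintains a graph $H$ on the processes. Initially its only edges form a cycle $r_0,r_1,\dots,r_{2a-1}$, whose first $a$ processes have home 1 and whose other $a$ processes have home 2. (For $a=1$ this is a single edge.) Any edge added later joins two processes that are outside the cycle and have the same home.

To *enforce* $H$, the adversary repeatedly requests an edge of $H$ whose endpoints the algorithm currently keeps on different servers, until no such edge remains. Each request costs the algorithm at least 1, for either a move or communication. The adversary ends the whole sequence as soon as the algorithm has paid at least $W$. Thus there are at most $W$ requests.

Call $H$ *packable* if at most $4a$ moves from the initial placement give a placement with all loads equal to $k$ that cuts no edge of $H$.

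**Lemma 4.** *Suppose that $H$ is always packable and that the algorithm's cost reaches $W$. Then the sequence is legal, and the algorithm pays at least*

$$\tfrac14\max\{W/a,\ \sqrt W\}\cdot\mathrm{OPT_S}.$$

*Proof.* Packability gives legality and $\mathrm{OPT_S}\le4a$. It suffices to prove $\mathrm{OPT_S}\le4\sqrt W$, and for this we may assume $\sqrt W\le a$.

For $0\le j<\lceil\sqrt W\rceil$, consider the static solution that swaps $r_0,\dots,r_{j-1}$ with $r_a,\dots,r_{a+j-1}$. It makes $2j\le2\sqrt W$ moves. It cuts only the edges $\{r_{j-1},r_j\}$ and $\{r_{a+j-1},r_{a+j}\}$, with indices modulo $2a$. Different values of $j$ cut disjoint sets of edges, so one of these solutions pays for at most $\sqrt W$ requests. ∎

**Proof of (c).** Take $a=W=\lfloor k/2\rfloor$ and enforce the cycle. Gathering the cycle on one server takes at least $a$ moves, so the algorithm's cost reaches $W$. The graph is packable: swap the $a$ cycle processes on server 2 with $a$ non-cycle processes on server 1. Lemma 4 gives a ratio of at least $\frac14\sqrt{\lfloor k/2\rfloor}$. ∎

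**Proof of (d).** Choose the integer $m\ge0$ for which $b=2^m$ satisfies $k/20<b\le k/10$. Set

$$a=3b,\qquad W=\lceil\ell(m+1)b/2\rceil.$$

For each server $c$, let the *block* $B_c$ consist of the non-cycle processes with home $c$. Then $|B_c|\ge k-3b\ge2a$.

Each block has a *level*, initially 0. At level $i\le m$, it contains $\lfloor|B_c|/2^i\rfloor$ components of $H$ of size $2^i$, called *chunks*, and fewer than $2^i$ other processes. At level $m+1$, the whole block is one component of $H$.

The adversary first enforces the cycle, which costs the algorithm at least $a$. It then plays $\ell(m+1)-1$ rounds, unless the cost reaches $W$ earlier. Each round raises the level of one block by one and enforces $H$ again. We show how to make every round cost at least $b/2$.

*Choosing a block.* Call a block *spread* if, for every server, at least $b$ of the block's processes are not on that server. Suppose no block is spread at the start of a round. Then each of the $\ell$ blocks has more than $k-4b$ processes on a single server. The cycle has all its $6b$ processes on a single server. Two of these $\ell+1$ disjoint sets share a server, whose load exceeds

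$$\min\{2k-8b,\ k+2b\}=k+2b>\tfrac{11}{10}k.$$

This is impossible, so we can choose a spread block. Its level $i$ is at most $m$, because $H$ has just been enforced.

*Raising its level.* If $i=m$, add edges that connect the whole block. Enforcing them costs at least $b$.

If $i<m$, greedily pair chunks that lie on different servers, until all unpaired chunks lie on one server $s$. (If none remain, let $s$ be any server.) The chunks outside $s$ have total size greater than $b-2^i$. This size and $b$ are both multiples of $2^i$, so the size is at least $b$. All these chunks have been paired, so there are at least $b/2^{i+1}$ greedy pairs.

Pair the remaining chunks arbitrarily, leaving at most one over, and add an edge of $H$ for each pair. The block now has level $i+1$. Enforcing $H$ takes at least $2^i$ moves for each greedy pair, and so costs at least $b/2$.

Completing all rounds would cost at least $a+(\ell(m+1)-1)b/2\ge W$. Hence the algorithm's cost reaches $W$.

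*Packability.* There are fewer than $\ell(m+1)$ rounds, so at all times some block $B_c$ has level $i\le m$. Its chunk size divides $a$, and its chunks have total size at least $2a$. Starting from the initial placement, swap each half of the cycle that is not on server $c$ with chunks of $B_c$ of total size exactly $a$. This takes at most $4a$ moves, preserves all loads, and cuts no edge of $H$.

Finally, $k<20\cdot2^m$ gives $\log k\le5(m+1)$. Therefore $W/a\ge(\ell\log k)/30$ and $W\ge(k\ell\log k)/200$. Lemma 4 gives a ratio of $\Omega(\rho)$. ∎
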